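\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\def\RN{\mathbb{R}^N}
\def\RE{\mathbb{R}}
\def\SSN{{\mathbb S}^{N-1}}
\def\pa{\partial}
\def\la{\lambda}
\def\ka{\kappa}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\cR{\mathcal R}
\def\cF{\mathcal F}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\title[Locally $K$-dense sets]{Characterization of ellipsoids\\ as locally $K$-dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\RN$ be a convex body with the origin in its interior. We call a set $G$ of finite positive measure locally $K$-dense if, for each sufficiently small $r$, the measure of $G\cap(x+rK)$ is the same at all boundary points $x$ of $G$. Magnanini and Marini showed that, if this happens for all $r>0$, then $G$ and $K$ are homothetic ellipsoids; their argument needs large radii. We prove that small radii are enough, in every dimension and with no regularity or connectedness assumption: if $G$ is locally $K$-dense, then $K$ is an ellipsoid and $G$ is a finite union of translates of one dilate of $K$. For smooth sets a sequence of radii tending to zero suffices, and for analytic convex bodies so does any infinite set of non-trivial radii. One radius does not suffice. The proof combines a theorem of Alexandrov type, the ellipticity of a high-order Taylor coefficient at $r=0$, and analytic continuation in $r$.
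\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\RN$, $N\ge2$, be a convex body with the origin in its interior, and let $G\subset\RN$ be a measurable set whose Lebesgue measure $V(G)$ is finite and positive. Put
\[
v(x,r)=V(G\cap(x+rK)),
\]
and let $\Si$ be the set of points $x$ such that every ball centered at $x$ meets both $G$ and its complement in positive measure. We study the condition
\begin{equation}\label{dense}
v(x,r)=c(r)\ \mbox{ for every }\ x\in\Si .
\end{equation}
Since $\Si\subseteq\pa G$, it is implied by the same condition on the topological boundary. The set $G$ is \emph{$K$-dense} if \eqref{dense} holds for all $r>0$. We call it \emph{locally $K$-dense} if \eqref{dense} holds for all $r$ in some interval $(0,r_0)$.

For the Euclidean ball, the condition was studied by Magnanini, Prajapat and Sakaguchi \cite{MPS}, who related it to time-invariant level surfaces of solutions of the heat equation. In that case Bucur and Fragal\`a \cite{BF} proved, by moving planes, that a single radius and a non-degeneracy assumption force $G$ to be a finite union of equal balls.

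When $K$ is arbitrary, the main task is to determine $K$ itself. Amar, Berrone and Gianni \cite{ABG} showed that, if $N=2$, $\pa K\in C^2$, $\pa G\in C^4$ and $G$ is $K$-dense, then $G$ and $K$ are homothetic ellipses. Magnanini and Marini removed the smoothness assumptions in \cite{MM1}, and in \cite{MM2} they proved in every dimension that
\begin{equation}\label{MM}
\mbox{\it if $G$ is $K$-dense, then $G$ and $K$ are homothetic ellipsoids.}
\end{equation}
As is pointed out in \cite{MM2}, the planar argument of \cite{ABG} needs only small radii. Those of \cite{MM1,MM2} do not have this feature. Large radii give the convexity of $G$ and the identity $K=G-G$ up to dilations, and the decisive formula of \cite{MM2} is an expansion at the radius for which $x+rK$ begins to contain $G$. To our knowledge, locally $K$-dense sets have not been characterized for general $K$ when $N\ge3$, even in the smooth case, nor in the plane without smoothness. Our main result does this.

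\begin{thm}\label{th:main}
Let $0<r_0<\infty$. Condition \eqref{dense} holds for every $r\in(0,r_0)$ if and only if $K$ is an ellipsoid centered at the origin and, up to a null set,
\[
G=\bigcup_{i=1}^m\,(x_i+RK),
\]
where $R>0$ and $x_i-x_j\notin\inte\,(2R+r_0)K$ for $i\ne j$.
\end{thm}

For regular sets, much smaller families of radii are enough.

\begin{thm}\label{th:seq}
Let $\pa K$ be of class $C^\infty$ and let $G$ be a bounded open set of class $C^2$. If \eqref{dense} holds for a sequence of radii tending to $0$, then $K$ is an ellipsoid centered at the origin and $G$ is a finite union of open ellipsoids $x_i+R\inte K$ with disjoint closures.
\end{thm}

\begin{thm}\label{th:an}
Let $G$ and $K$ be convex bodies with real-analytic boundaries. If there are infinitely many $r>0$ for which \eqref{dense} holds with $c(r)<V(G)$, then $G$ and $K$ are homothetic ellipsoids and $K$ is centered at the origin.
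\end{thm}

In contrast with the Euclidean case, one radius gives no rigidity: Proposition \ref{pro:one} provides convex solutions when $K$ is a cube. We do not know whether the regularity assumptions in Theorems \ref{th:seq} and \ref{th:an} can be dropped, or whether some finite number of radii suffices.

Let us describe the proof of Theorem \ref{th:main}. The first two terms of the expansion of $v$ at $r=0$ were computed in \cite{MM1}. The first yields the symmetry of $K$. The second says that an anisotropic mean curvature of $\Si$ is constant, which places no further restriction on $K$. We do not try to extract the ellipsoid from the subsequent terms. We use one of them to gain regularity instead, and proceed in three steps.
\begin{itemize}
\item[(i)] Each component of $G$ is homothetic to the centroid body $\Ga$ of $K$. This is a theorem of Alexandrov type for a boundary that may a priori be singular.
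\item[(ii)] The boundaries of $\Ga$ and $K$ are real-analytic. The reason is that, for a large odd $j$, the constancy of the coefficient of $r^{N+j}$ is a non-local \emph{elliptic} equation for the support function of $\Ga$.
\item[(iii)] By analytic continuation, \eqref{dense} holds for $\Ga$ as long as $rK\subseteq\Ga-\Ga$. A stationary phase argument shows that at the last such radius $x+rK$ already contains $\Ga$. Hence $\Ga$ is $K$-dense, and \eqref{MM} applies.
\end{itemize}
Step (i) uses the method of Montiel and Ros \cite{MR}, in the anisotropic form of \cite{HLMG}; see \cite{DM,DKS} for versions for sets of finite perimeter. The role of the centroid body in limits of non-local perimeters is known from \cite{Lu}. The passage from ellipticity to analyticity in (ii) is a variant of the parameter trick of \cite{An}. The use of stationary phase in (iii) is modelled on the microlocal analysis of Radon transforms, as in \cite{BQ}.

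Theorem \ref{th:main} is proved in Section 2, and the remaining results in Section 3.

\section{The proof of Theorem \ref{th:main}}

We write $n=N-1$. We denote by $\|\cdot\|$ the gauge of $K$, by $\rho=1/\|\cdot\|$ its radial function on $\SSN$, and by $h_E$ the support function of a convex body $E$. For $u\in\SSN$ we set $H_u=\{z:z\cdot u<0\}$ and $K_u=K\cap u^\perp$. On a boundary, $\nu$ is the outer unit normal, $S=D\nu$ is the shape operator and $\sigma$ is the surface measure.

\subsection{Reduction to the centroid body}
Assume that \eqref{dense} holds for $0<r<r_0$. As in \cite{MM1}, we average over the radii. If $f$ is Lipschitz with compact support in $[0,r_0)$, then
\begin{equation}\label{layer}
\int_G f(\|y-x\|)\,dy=-\int_0^{r_0}f'(t)\,v(x,t)\,dt
\end{equation}
is constant for $x\in\Si$. Fix a smooth $\chi\ge0$ with compact support in $[0,1)$ and equal to $1$ on $[0,1/2]$. For $r<r_0$, let $U_r(x)$ be the function \eqref{layer} with $f(t)=\chi(t/r)$.

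Call $x\in\Si$ \emph{flat}, with normal $u$, if $(G-x)/r\to H_u$ in $L^1_{\rm loc}$ as $r\to0$. Let $\cR$ be the set of flat points.

\begin{lem}\label{lem:flat}
Near a flat point $x$, the set $\Si$ is a $C^{1,1}$ hypersurface and $G$ coincides a.e.\ with one of its sides. In particular $\cR$ is relatively open in $\Si$. Moreover, $\nabla U_r(x)\ne0$ for small $r$.
\end{lem}

\begin{proof}
Since the gauge is convex, the gradient of $k=\chi(\|\cdot\|)$ is bounded and has bounded variation. Hence $U_r\in C^{1,1}$. As $r\to0$,
\[
r^{1-N}\nabla U_r(x)=-\int_{(G-x)/r}\nabla k\ \longrightarrow\ -\int_{H_u}\nabla k=-u\int_{u^\perp}k\ne0 .
\]
Thus $\Si$ is contained, near $x$, in a $C^{1,1}$ graph that splits a small cylinder into two connected parts. The characteristic function $1_G$ is a.e.\ constant on each part, and the two constants differ because $x\in\Si$.
\end{proof}

\begin{lem}\label{lem:sym}
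Up to a null set, $G$ is a bounded open set with $\pa G=\Si$. Every point of $\Si$ on the boundary of an open ball contained in $G$ is flat. Moreover, $K=-K$.
\end{lem}

\begin{proof}
The function $1_G$ is locally a.e.\ constant outside the closed set $\Si$, so $\Si\neq\emptyset$ and $c(r)>0$. As $V(G)<\infty$, it follows that $\Si$ is bounded, and hence that the support of $1_G$ is compact. A point of this support that maximizes $x\cdot u$ will be called a \emph{contact point} for $u$; it belongs to $\Si$. Set $\theta(u)=V(K\cap H_u)$ and $\theta_0=\min\theta$. Evaluating \eqref{dense} at contact points gives
\[
c(r)\le\theta_0\,r^N\le V(rK)/2 .
\]
So $G$ does not have density $1$ at any point of $\Si$. By Lebesgue's theorem we may replace $G$ with the open set of points near which $1_G=1$ a.e., and then $\pa G=\Si$.

Let $B\subseteq G$ be an open ball and let $x\in\pa B\cap\Si$; such pairs exist. If $u$ is the normal to $B$ at $x$, then
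\[
\theta(u)\,r^N-O(r^{N+1})\le V(B\cap(x+rK))\le c(r)\le\theta_0\,r^N .
\]
Therefore $\theta(u)=\theta_0$ and $c(r)=\theta_0r^N+O(r^{N+1})$. Also, $G\setminus B$ has measure $O(r^{N+1})$ in $x+rK$, so $x$ is flat. The formula for $c$ has two more consequences: the normal at any flat point lies in $\mathcal N=\{\theta=\theta_0\}$, and every contact point for a vector of $\mathcal N$ is flat.

The set $\mathcal N$ is closed and non-empty; we claim that it is open. Let $u_i\to u\in\mathcal N$ and let $x_i$ be a contact point for $u_i$. Along a subsequence, $x_i$ tends to a contact point for $u$, which is flat. By Lemma \ref{lem:flat}, $x_i$ is eventually flat, necessarily with normal $u_i$. Thus $u_i\in\mathcal N$, and the claim follows.

Hence $\theta$ is constant, that is, $\rho^N$ has the same integral on all hemispheres. The hemispherical transform is injective on odd continuous functions (see \cite[\S3.4]{Gr}), so $\rho$ is even.
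\end{proof}

Let $\Ga$ be the convex body with support function
\[
F(\xi)=\frac12\int_K|z\cdot\xi|\,dz ;
\]
it is a dilate of the centroid body of $K$. For $u\in\SSN$ we have $D^2F(u)=\int_{K_u}z\otimes z\,dz$, which is continuous in $u$ and positive definite on $u^\perp$. So $\pa\Ga$ is of class $C^2$ with positive curvature \cite{Pe}.

At almost every $x\in\cR$ the normal $\nu$ is differentiable. Near such a point $\Si$ lies at height $-\frac12Sz\cdot z+o(|z|^2)$ over the tangent plane. Rescaling tangential variables by $r$ and the normal one by $r^2$, we get by dominated convergence the expansion of \cite{MM1}:
\begin{equation}\label{first}
v(x,r)=\tfrac12V(K)\,r^N-\tfrac12\gamma\,r^{N+1}+o(r^{N+1}),\qquad \gamma=\tr\,(D^2F(\nu)\,S).
\end{equation}
By \eqref{dense}, $\gamma$ does not depend on $x$. We cannot yet integrate by parts on $\Si$; the next lemma replaces Minkowski's integral formula.

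\begin{lem}\label{lem:mink}
We have
\begin{equation}\label{mink}
n\int_{\cR}F(\nu)\,d\sigma\le N\gamma\,V(G).
\end{equation}
\end{lem}

\begin{proof}
For $r<r_0/2$, let $f(t)=\chi(t/r_0)\min\{1,(r/t)^{2N}\}$ and $k=f(\|\cdot\|)$. The function $U=k*1_G$ is of class $C^1$ and equals $c_f=-\int f'c\,dt$ on $\pa G$. Hence $(U-c_f)1_G$ is Lipschitz with compact support, and $\int_G{\rm div}\,[(U-c_f)\,x]\,dx=0$. Since $\nabla k$ is odd, this reads
\[
\int_G\!\int_G m(x-y)\,dx\,dy=Nc_fV(G),\qquad m(z)=Nk(z)+\tfrac12\,z\cdot\nabla k(z).
\]
Now $\int_{\RN}m=\frac N2\int_{\RN}k$, so that by \eqref{first}
\begin{align*}
\int_G\!\int_{\RN\setminus G}m(x-y)\,dy\,dx&=NV(G)\int_0^{r_0}(-f'(t))\left[\tfrac12V(K)t^N-c(t)\right]dt\\
&=NV(G)\,\frac{N\gamma}{n}\,r^{N+1}+o(r^{N+1}).
\end{align*}
Our choice of $f$ gives $m=N1_{rK}+O(r^{2N})$, with $m=0$ outside $r_0K$. As $2N>N+1$, we find
\[
\lim_{r\to0}\int_K\frac{V(G\setminus(G+rz))}{r}\,dz=\frac{N\gamma}{n}\,V(G).
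\]
Let $C$ be a compact subset of $\cR$ on which $z\cdot\nu<0$. For small $r$, the map $(x,t)\mapsto x+tz$ sends $C\times(0,r)$ injectively into $G\setminus(G+rz)$. So the lower limit of the integrand is at least $\int_\cR(z\cdot\nu)_-\,d\sigma$. Since $\int_K(z\cdot\nu)_-\,dz=F(\nu)$, Fatou's lemma gives \eqref{mink}.
\end{proof}

\begin{pro}\label{pro:wulff}
We have $\gamma>0$, and $G$ is a finite union of translates of $R\inte\Ga$ with disjoint closures, where $R=n/\gamma$.
\end{pro}

\begin{proof}
The sign of $\gamma$ follows from \eqref{mink}. For $x\in\cR$ the sets
\[
B(x,t)=x-t\nabla F(\nu(x))+t\inte\Ga
\]
increase with $t>0$. Let $T(x)\geq0$ be the supremum of the $t$ for which $B(x,t)\subseteq G$, with $T(x)=0$ if there are none. The function $T$ is upper semicontinuous. The operator $D^2F(\nu)S$ is diagonalizable on $\nu^\perp$, with real eigenvalues $\ka_1,\dots,\ka_n$ whose sum is $\gamma$. Comparing second fundamental forms, we see that $T\ka_i\le1$, and hence $T\le R$, a.e.\ on $\cR$.

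Given $p\in G$, the largest set $p+t\inte\Ga$ contained in $G$ touches $\Si$ at a point $x$, which is flat by Lemma \ref{lem:sym}. Then $p=x-t\nabla F(\nu(x))$ and $t\le T(x)$. The map $(x,t)\mapsto x-t\nabla F(\nu(x))$ is locally Lipschitz, with Jacobian $F(\nu)\prod_i(1-t\ka_i)$. The area formula, the inequality between the arithmetic and geometric means, and \eqref{mink} yield
\[
V(G)\le\int_\cR F(\nu)\int_0^{T}\Bigl(1-\frac tR\Bigr)^ndt\,d\sigma\le\frac RN\int_\cR F(\nu)\,d\sigma\le V(G).
\]
So $T=R$ a.e., and then all the $\ka_i$ equal $1/R$ a.e. It follows that $q(x)=x-R\nabla F(\nu(x))$ is locally constant on $\cR$ and, by semicontinuity, that $B(x,R)\subseteq G$ for all $x\in\cR$.

Fix $x\in\cR$. The set $\{x'\in\cR:q(x')=q(x)\}$ is relatively open in $\pa B(x,R)$. It is also closed, because at a limit point $B(x,R)$ touches $\Si$ from inside, so that this point is flat and has the same normal as $B(x,R)$. Thus $\pa B(x,R)\subseteq\cR$, and $B(x,R)$ is a component of $G$. Every component has a flat boundary point, and hence is of this form. There are finitely many of them because $V(G)<\infty$, and their closures are disjoint by Lemma \ref{lem:flat}.
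\end{proof}

\subsection{Analyticity}
Each component of $G$ is itself locally $K$-dense. After a dilation and a change of $r_0$, we may therefore assume in this subsection that $G=\Ga$. We set $M=\pa\Ga$.

For odd $p\geq1$, define
\[
C_pg(\xi)=\frac1{2\,p!}\int_{\SSN}|\omega\cdot\xi|^p g(\omega)\,d\omega,\qquad
F_p(\xi)=\frac1{2\,p!}\int_K|z\cdot\xi|^p\,dz .
\]
Then $F_p=C_p(\rho^{N+p})/(N+p)$ and $F_1=F$. On spherical harmonics of even degree $l$, the operator $C_p$ acts as a non-zero constant times
\[
(-1)^{l/2}\,\mathsf\Gamma\Bigl(\frac{l-p}2\Bigr)\Big/\,\mathsf\Gamma\Bigl(\frac{l+N+p}2\Bigr),
\]
where $\mathsf\Gamma$ is Euler's function (see \cite{Ru}). This number never vanishes and has order $l^{-p-N/2}$. Hence, if $H^s_e$ is the Sobolev space of even functions on $\SSN$,
\begin{equation}\label{iso}
C_p:H^s_e\to H^{s+p+N/2}_e\ \mbox{ is an isomorphism for all } s\geq0.
\end{equation}

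\begin{lem}\label{lem:smooth}
The functions $F$ and $\rho$ are of class $C^\infty$ on $\SSN$.
\end{lem}

\begin{proof}
Fix $r<r_0$ and let $k=\chi(\|\cdot\|/r)$. Choose $a>0$ such that $\nabla k(z)=0$ for $|z|\le a$. For almost every $\omega\in\SSN$ we have $\nabla k(s\omega)=r^{-1}\chi'(s\|\omega\|/r)\,(\nabla\|\cdot\|)(\omega)$. So
\[
\Psi(t,\omega)=-\int_0^t\nabla k(s\omega)\,s^n\,ds
\]
is smooth in $t$, with derivatives locally bounded uniformly in $\omega$, and it vanishes for $t\le a$.

Let $\tau(x,\omega)$ be the largest $s\ge0$ such that $x+s\omega\in\Ga$, or $0$ if there is none. By strict convexity and compactness, there are a neighborhood $\mathcal O$ of $M$ and a compact set $C\subset\inte\Ga$ such that $x+a\omega/4\in C$ whenever $x\in\mathcal O$ and $\tau(x,\omega)\ge a/2$. In particular, such rays leave $\Ga$ at an angle bounded away from $0$, and in polar coordinates
\[
\nabla U_r(x)=\int_{\SSN}\Psi(\tau(x,\omega),\omega)\,d\omega,\qquad x\in\mathcal O .
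\]
Suppose that $M\in C^m$. By the implicit function theorem, $\tau$ is $C^m$ on the open set where $\tau>a/2$, with uniform bounds. Hence $U_r\in C^{m+1}(\mathcal O)$. By Lemma \ref{lem:flat}, $M$ is locally a regular level set of some $U_r$, so $M\in C^{m+1}$. Thus $M$ is smooth. Since its curvature is positive, $F$ is smooth, and so is $\rho$ by \eqref{iso}.
\end{proof}

We now write down the Taylor coefficients of $v$. Let $u\in\SSN$ and $x=\nabla F(u)\in M$. Near $x$, the body $\Ga$ consists of the points $x+z$ with $z\cdot u+\varphi(z)\le0$. Here $\varphi$ is constant in the direction $u$, and on $u^\perp$ it is the Legendre transform of
\[
p\mapsto F(u+p)-F(u)-\nabla F(u)\cdot p .
\]
Let $\varphi_d$, $d\ge2$, be the homogeneous terms of the Taylor series of $\varphi$. Put $A=D^2F(u)$ and let $A^{-1}$ be its inverse on $u^\perp$, extended by $A^{-1}u=0$. Then $\varphi_2(z)=\frac12A^{-1}z\cdot z$. The coefficients of $\varphi_d$ are polynomials in $u$, $A^{-1}$ and the derivatives of $F$ at $u$ of order at most $d$. For $d\geq3$,
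\begin{equation}\label{leg}
\varphi_d(z)=-\frac1{d!}\,D^dF(u)[A^{-1}z,\dots,A^{-1}z]+(\mbox{terms with derivatives of order}<d).
\end{equation}

With $\psi=\varphi(rz)/r$, the quotient $r^{-N}v(x,r)$ is the measure of $\{z\in K:z\cdot u+\psi\le0\}$. As $u^\perp$ is transversal to $\pa K$, this is a smooth function of $r$ near $0$, and the Heaviside function can be differentiated under the integral over $K$. The Taylor series at $r=0$ is therefore that of
\[
\frac12V(K)-\sum_{k\ge1}\frac1{k!}\int_K\psi^k\,\delta^{(k-1)}(z\cdot u)\,dz ,
\]
where $\delta$ is the Dirac mass. If $j$ is odd and $Q$ is a homogeneous polynomial of degree $j+k$, then $\int_KQ(z)\,\delta^{(k-1)}(z\cdot u)\,dz=Q(\pa)F_j(u)$. So, for odd $j$, the coefficient of $r^j$ is $-\cF_j(u)$, where
\begin{equation}\label{Fj}
\cF_j(u)=\sum_{k=1}^j\frac1{k!}\sum_{\substack{d_1+\dots+d_k=j+k\\ d_i\ge2}}(\varphi_{d_1}\cdots\varphi_{d_k})(\pa)\,F_j(u).
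\end{equation}
By \eqref{dense}, every $\cF_j$ is constant on $\SSN$.

We regard \eqref{Fj} as the value at $F$ of a nonlinear operator. Fix $s=N+1$ and an odd $j\ge3$. For $h$ near $F$ in $H_e^{s+j+1}$, define $\cF_j[h]$ by \eqref{Fj}, with the $\varphi_d$ computed from the $1$-homogeneous extension of $h$ and with $F_j$ replaced by
\[
\frac1{N+j}\,C_j\Bigl[\bigl((N+1)\,C_1^{-1}h\bigr)^{\frac{N+j}{N+1}}\Bigr].
\]
By \eqref{iso}, $C_1^{-1}h\in H_e^{s+j-N/2}$ and the displayed function lies in $H_e^{s+2j}$. Formula \eqref{Fj} contains at most $2j$ derivatives of this function and at most $j+1$ derivatives of $h$. All these Sobolev spaces are Banach algebras of continuous functions. Hence $h\mapsto\cF_j[h]$ is a real-analytic map from a neighborhood of $F$ in $H_e^{s+j+1}$ to $H^s(\SSN)$. It commutes with rotations. Let $L_j$ be its differential at $F$.

\begin{lem}\label{lem:ell}
If the odd integer $j$ is large enough, then
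\begin{equation}\label{ell}
\|\eta\|_{H^{s+j+1}}\le C\,\bigl(\|L_j\eta\|_{H^s}+\|\eta\|_{H^s}\bigr)\ \mbox{ for all }\ \eta\in H_e^{s+j+1}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\eta$ is smooth. Write $\eta=C_1g$, a $1$-homogeneous function on $\RN$. The corresponding variation of $F_j$ is $\eta_j=C_j(\rho^{j-1}g)$. Away from $\la=0$, the Fourier transform of $|t|^p/(2\,p!)$ is $(i\la)^{-p-1}$. Since $j-1$ is even,
\[
(i\la)^{-j-1}\rho(\omega)^{j-1}=(i\|\la\omega\|)^{1-j}\,(i\la)^{-2}.
\]
Let $\mu$ be a smooth function on $\RN$ that equals $(i\|\xi\|)^{1-j}$ for $|\xi|\ge1$. It is a classical symbol of order $1-j$. Applying the last identity to each plane wave in the integrals defining $\eta$ and $\eta_j$, we see that $\eta_j-\mu(D)\eta$ is smooth. Its derivatives are locally bounded by multiples of $\|g\|_{L^1}\le C\|\eta\|_{H^s}$.

The function $L_j\eta$ is a sum of derivatives of $\eta$ and $\eta_j$ with smooth coefficients on $\SSN$. Extend the coefficients so that each term is $0$-homogeneous. Up to a smoothing operator, $L_j\eta$ then equals $P\eta$ on $\RN\setminus\{0\}$, where $P$ is a pseudodifferential operator of order $j+1$. Indeed, in the $k$-th term of \eqref{Fj}, varying $F_j$ gives order $k+1$, and varying $\varphi_d$ gives order $d\le j+2-k$. So only two variations contribute to the principal symbol: that of $F_j$ in $\varphi_2^j(\pa)F_j/j!$, and that of $\varphi_{j+1}$ in $\varphi_{j+1}(\pa)F_j=\int_{K_u}\varphi_{j+1}$.

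Let $u\in\SSN$ and $\xi\in u^\perp$ with $\|\xi\|=1$, and put $q=A^{-1}\xi\cdot\xi$. By \eqref{leg}, the principal symbol of $P$ at $(u,\xi)$ is
\begin{equation}\label{symbol}
i^{\,j+1}\left[\frac{q^j}{2^j\,j!}-\frac1{(j+1)!}\int_{K_u}(A^{-1}\xi\cdot z)^{j+1}\,dz\right].
\end{equation}
The integrand is non-negative. As $\xi\in K_u$, the set $\frac34\xi+\frac14K_u$ is contained in $K_u$, and by symmetry $A^{-1}\xi\cdot z\ge\frac34q$ on half of it. Hence the ratio of the second term in brackets to the first is at least
\[
\frac{3\,q\,\mathcal H^n(K_u)}{8\cdot4^n\,(j+1)}\,\Bigl(\frac32\Bigr)^j .
\]
By compactness, $q\,\mathcal H^n(K_u)$ has a positive lower bound. For large $j$, therefore, \eqref{symbol} vanishes nowhere.

Finally, $\eta$ is annihilated by Euler's operator $y\cdot\nabla_y-1$, whose principal symbol vanishes only when $\xi\perp y$. This operator and $P$ thus form an overdetermined elliptic system on $\RN\setminus\{0\}$. The interior elliptic estimate on an annulus gives \eqref{ell}, since for homogeneous functions the Sobolev norms on annuli and on $\SSN$ are equivalent.
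\end{proof}

The choice of $j$ matters: when $K$ is a ball in $\RE^3$, the expression \eqref{symbol} vanishes identically for $j=3$.

\begin{pro}\label{pro:an}
The boundaries of $\Ga$ and $K$ are real-analytic.
\end{pro}

\begin{proof}
Take $j$ as in Lemma \ref{lem:ell}. By \eqref{ell} and Rellich's theorem, $L_j$ has finite-dimensional kernel and closed range. Let $\Pi$ be the orthogonal projection onto the even spherical harmonics of degree at most $l$, with $l$ so large that $\Pi$ is injective on this kernel. Then $(L_j,\Pi)$ is an injective operator with closed range between Hilbert spaces, and it has a bounded left inverse $\Lambda$. The analytic map
\[
\mathcal G(h)=\Lambda(\cF_j[h],\Pi h)
\]
has the identity as its differential at $F$, so it has an analytic local inverse.

For $O\in SO(N)$ close to the identity, $F\circ O$ is close to $F$ in $H_e^{s+j+1}$. Since $\cF_j[F]$ is constant,
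\[
\mathcal G(F\circ O)=\Lambda\bigl(\cF_j[F],(\Pi F)\circ O\bigr).
\]
The right-hand side is a polynomial in the entries of $O$. Hence $O\mapsto F\circ O$ is analytic near the identity, with values in $H_e^{s+j+1}$. Apply $C_1^{-1}$ and evaluate at $u\in\SSN$: both $F(Ou)$ and $\rho(Ou)^{N+1}$ are analytic in $O$. As $O\mapsto Ou$ is an analytic submersion, $F$ and $\rho$ are analytic, and so are $\pa\Ga=\nabla F(\SSN)$ and $\pa K$.
\end{proof}

\subsection{From small to large radii}
In this subsection $G$ and $K$ are any two convex bodies with real-analytic boundaries, with $0\in\inte K$, and $M=\pa G$. No symmetry is assumed. Both bodies are strictly convex, so $h_G$ and $h_K$ are $C^1$ away from the origin. Let $r_-$ and $r_+$ be the minimum and the maximum on $\SSN$ of
\begin{equation}\label{ratio}
\frac{h_G(u)+h_G(-u)}{h_K(u)},
\end{equation}
so that $r_-K\subseteq G-G\subseteq r_+K$.

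\begin{lem}\label{lem:cont}
If \eqref{dense} holds on an open subinterval of $(0,r_-)$, then it holds on $(0,r_-]$, and $c$ is analytic on $(0,r_-)$.
\end{lem}

\begin{proof}
For a polynomial $\phi$, set
\[
E(z)=\int_M\phi(x)\,1_G(x+z)\,d\sigma(x),\qquad \Phi(r)=\int_M\phi(x)\,v(x,r)\,d\sigma(x)=\int_{rK}E(z)\,dz .
\]
Suppose that $x$ and $x+z$ lie on $M$ and have parallel normals. If the normals are equal, then $z=0$; if they are opposite, then $z\in\pa(G-G)$. Thus $M$ and $M-z$ are transversal for all $z\in\inte(G-G)\setminus\{0\}$.

The function $E$ is analytic near any such point $z_0$. To see this, take analytic tubular coordinates $(y,t)$ on $M$ around $Y=M\cap(M-z_0)$. For $z$ near $z_0$, the set $M\cap(M-z)$ is an analytic graph $t=t(z,y)$. So $E(z)-E(z_0)$ is the integral over $Y$ of a function that is analytic in $(z,y)$.

It follows that
\[
\Phi'(r)=r^n\int_{\SSN}E(r\rho(\omega)\omega)\,\rho(\omega)^N\,d\omega
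\]
is analytic on $(0,r_-)$, and so is $\Phi$. If $\int_M\phi\,d\sigma=0$, then $\Phi$ vanishes on a subinterval and hence on $(0,r_-]$. By the density of polynomials, $v(\cdot,r)$ is constant on $M$ for these $r$. The choice $\phi=1$ shows that $c$ is analytic.
\end{proof}

For $y\in M$, let $z(y)=\nabla h_K(\nu(y))$ be the point of $\pa K$ with normal $\nu(y)$. Since $z(y)\cdot\nu(y)>0$, there is a unique $\ell(y)>0$ such that
\[
y-\ell(y)\,z(y)\in M .
\]
The function $\ell$ is continuous. It measures the chords of $G$ that are normal to $M$, in the geometry of $K$, at one endpoint. The next lemma says that such chords are detected as singularities of $v$.

\begin{lem}\label{lem:chord}
If \eqref{dense} holds on an open interval $J\subseteq(0,\infty)$ and $c\in C^{N+2}(J)$, then $\ell$ takes no value in $J$.
\end{lem}

\begin{proof}
Otherwise $\ell^{-1}(J)$ is open and non-empty. The Gauss curvature of $M$ is analytic and not identically zero, so $\ell^{-1}(J)$ contains a point $y_0$ at which $S$ is positive definite. Put
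\[
z_0=z(y_0),\qquad x_0=y_0-\ell(y_0)z_0,\qquad p_0=(\nabla\|\cdot\|)(z_0).
\]
Note that $p_0$ is a positive multiple of $\nu(y_0)$.

For $x\in M$ and $b\in C_c^\infty(J)$, the divergence theorem and \eqref{dense} give
\[
\int_Mb(\|y-x\|)\,(y-x)\cdot\nu(y)\,d\sigma(y)=\int_J(Nb+rb')\,c'\,dr=\int_Jb\,\bigl[Nc'-(rc')'\bigr]\,dr .
\]
Take $b(r)=e^{i\la r}b_0(r)$, where $b_0\in C_c^\infty(J)$ and $b_0(\ell(y_0))=1$. The right-hand side is then $O(\la^{-N})$ as $\la\to+\infty$, and it does not depend on $x$. Consequently, with the phase
\[
\Theta(x,y)=\|y-x\|+p_0\cdot x+i\,|x-x_0|^2,
\]
we have
\begin{equation}\label{osc}
\int_M\!\int_Me^{i\la\Theta(x,y)}\,b_0(\|y-x\|)\,(y-x)\cdot\nu(y)\,d\sigma(y)\,d\sigma(x)=O(\la^{-N}).
\end{equation}
The amplitude vanishes near the diagonal and is positive at $(x_0,y_0)$.

The point $(x_0,y_0)$ is critical for $\Theta$ on $M\times M$. We claim that no other critical point off the diagonal has ${\rm Im}\,\Theta=0$. Such a point has the form $(x_0,y)$. Put $z=(y-x_0)/\|y-x_0\|$ and $p=(\nabla\|\cdot\|)(z)$. Criticality means that $p$ is parallel to $\nu(y)$ and that $p-p_0=t\,\nu(x_0)$ for some $t\in\RE$. By the convexity of the gauge,
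\[
(p-p_0)\cdot z\ge0\ge(p-p_0)\cdot z_0 .
\]
Both $\nu(x_0)\cdot z$ and $\nu(x_0)\cdot z_0$ are negative, so $t=0$ and $p=p_0$. Since $p\cdot z$ and $\nu(y)\cdot z$ are positive, $\nu(y)=\nu(y_0)$, that is, $y=y_0$.

Next, let $\mathsf H$ be the Hessian of the gauge at $y_0-x_0$. The Hessian of $\Theta$ at $(x_0,y_0)$ is the quadratic form
\[
\mathsf H(Y-X)\cdot(Y-X)-|p_0|\,SY\cdot Y+2i\,X\cdot X,\qquad X\in T_{x_0}M,\ Y\in T_{y_0}M .
\]
Let $(X,Y)$ be a complex vector in its kernel. Pairing it with its conjugate and taking imaginary parts, we get $X=0$. Then $\mathsf HY$ is orthogonal to $T_{x_0}M$. By homogeneity it is also orthogonal to $z_0\notin T_{x_0}M$, so $\mathsf HY=0$. This leaves $SY=0$, whence $Y=0$. The critical point is therefore non-degenerate.

By the method of stationary phase for phases with non-negative imaginary part \cite[Theorems 7.7.1 and 7.7.5]{Ho}, the modulus of the integral in \eqref{osc} is asymptotic to $C\la^{-n}$ with $C>0$. This contradicts \eqref{osc}.
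\end{proof}

\begin{pro}\label{pro:global}
If \eqref{dense} holds on an open subinterval of $(0,r_-)$, then $G$ and $K$ are homothetic ellipsoids and $K$ is centered at the origin.
\end{pro}

\begin{proof}
By Lemmas \ref{lem:cont} and \ref{lem:chord}, $\ell\ge r_-$ on $M$. Thus $y-r_-z(y)\in G$ for all $y\in M$. In other words, the function $g=r_-h_K-h_G$ satisfies $-\nabla g\in G$ away from the origin. Integrating along segments, we obtain
\[
g(\zeta)-g(\xi)\le h_G(\xi-\zeta)\ \mbox{ for all }\ \xi,\zeta\in\RN .
\]
Let $u$ minimize \eqref{ratio}, so that $g(u)=h_G(-u)$, and put $x_1=\nabla h_G(-u)\in M$. Taking $\zeta=tu$ and letting $t\to+\infty$, we find
\[
g(\xi)\ge h_G(-tu)-h_G(\xi-tu)\longrightarrow-x_1\cdot\xi .
\]
Hence $h_G(\xi)\le x_1\cdot\xi+r_-h_K(\xi)$ for all $\xi$, which means that $G\subseteq x_1+r_-K$. By Lemma \ref{lem:cont}, $v(x,r_-)=v(x_1,r_-)=V(G)$ for all $x\in M$. So \eqref{dense} holds for $r\ge r_-$ as well, and $G$ is $K$-dense. The conclusion follows from \eqref{MM} and Lemma \ref{lem:sym}.
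\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume \eqref{dense} for $0<r<r_0$. By Propositions \ref{pro:wulff}, \ref{pro:an} and \ref{pro:global}, $K$ is an ellipsoid centered at the origin and $G$ is, up to a null set, a finite union of disjoint translates of a dilate of $K$. After a linear change of variables, these are equal balls and $K$ is the unit ball.

Suppose that there are at least two balls, and let $d>0$ be the least distance between two of them. Only finitely many points of $\Si$ are at distance $d$ from a ball to which they do not belong. Let $x$ be one of these points and let $x'$ be a point of $\Si$ that is not. Then $v(x,r)>v(x',r)$ for $r$ slightly larger than $d$. Hence $d\ge r_0$, which is the condition in the statement.

Conversely, if $G$ has the stated form, $x\in\Si$ and $r<r_0$, then $x+rK$ meets only one of the balls, and \eqref{dense} holds by rotational symmetry.
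\end{proof}

\section{The proofs of Theorems \ref{th:seq} and \ref{th:an}}

To pass from infinitely many radii to an interval, we use two known results. By \cite{CLR}, the volume of the fibers of a compact subanalytic set is a polynomial in globally subanalytic functions of the parameters and their logarithms. In particular, it is definable in the structure $\RE_{\rm an,exp}$. This structure is o-minimal \cite{DMi}. Hence every infinite definable subset of $\RE$ contains an interval, and for each $k$ a definable function on an interval is $C^k$ outside a finite set.

\begin{proof}[Proof of Theorem \ref{th:an}]
The set of triples $(x,r,y)$ with $x\in M$, $0\le r\le r_+$ and $y\in G\cap(x+rK)$ is compact and subanalytic. So $v$ is definable on $M\times[0,r_+]$, and so is the set of $r\in(0,r_+)$ for which \eqref{dense} holds. This set is infinite, because $c(r)=V(G)$ for $r\ge r_+$. It therefore contains an open interval $J$ on which $c$ is of class $C^{N+2}$.

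At a point $u$ where \eqref{ratio} equals $r_\pm$, differentiation gives
\[
\nabla h_G(u)-\nabla h_G(-u)=r_\pm\nabla h_K(u),
\]
that is, $\ell(\nabla h_G(u))=r_\pm$. Since $M$ is connected, $\ell$ takes every value in $[r_-,r_+]$. By Lemma \ref{lem:chord}, $J\subseteq(0,r_-)$, and Proposition \ref{pro:global} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:seq}]
Now all the points of $\pa G$ are flat, and $r^{-N}v(x,r)\to V(K\cap H_{\nu(x)})$. The Gauss map is surjective, so $K=-K$ as at the end of the proof of Lemma \ref{lem:sym}. The expansion \eqref{first} holds at every point, and the given sequence of radii shows that $\gamma$ is constant. The first variation of $\int_{\pa G}F(\nu)\,d\sigma$ under dilations gives Minkowski's formula
\[
n\int_{\pa G}F(\nu)\,d\sigma=\int_{\pa G}\gamma\;x\cdot\nu\,d\sigma=N\gamma V(G).
\]
So \eqref{mink} holds, and the proof of Proposition \ref{pro:wulff} applies unchanged. In particular, $\Ga$ satisfies \eqref{dense} along a sequence tending to $0$.

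The function $\rho$ is smooth by assumption, and $F$ is smooth by \eqref{iso}. Two smooth functions of $r$ that agree along a sequence tending to $0$ have the same Taylor series at $0$. Hence every $\cF_j$ is constant. Lemma \ref{lem:ell} and Proposition \ref{pro:an} use nothing else, so $\pa\Ga$ and $\pa K$ are analytic. We conclude by applying Theorem \ref{th:an} to $\Ga$ and $K$.
\end{proof}

We finish by showing that a single radius does not characterize ellipsoids, even among convex bodies.

\begin{pro}\label{pro:one}
Let $K=[-1,1]^N$ and $0<r<1/N$. There is a convex body $G$ that satisfies \eqref{dense} for this $r$, with $c(r)<V(G)$.
\end{pro}

\begin{proof}
Let $\mathcal C$ be the class of convex bodies that have the symmetries of $K$ and contain $e_1$ in their boundary. Each of them lies between ${\rm conv}\{\pm e_1,\dots,\pm e_N\}$ and $K$. Through support functions, $\mathcal C$ is a compact convex subset of $C(\SSN)$.

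For $G\in\mathcal C$, put $v_G(x)=V(G\cap(x+rK))$. Then
\[
0<v_G(e_1)\le V(rK)/2<V(rK)=v_G(0).
\]
By the Brunn--Minkowski inequality, $v_G^{1/N}$ is concave on its support. It follows that $\mathcal T(G)=\{v_G\ge v_G(e_1)\}$ belongs to $\mathcal C$, has boundary $\{v_G=v_G(e_1)\}$, and depends continuously on $G$. By Schauder's theorem $\mathcal T$ has a fixed point, which is the required body.
\end{proof}

\end{document}
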